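\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ind}{Ind}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\og}{\overline{\gamma}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\bf\Large A short proof of the Danz--M\"uller theorem on the\\
\smallskip natural simple module for the alternating group}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Danz and M\"uller have found the vertices and sources of the natural simple
module for the alternating group $\Alt_n$ in characteristic $2$. We give a
short proof of their theorem. All even degrees $n\geq 8$ are settled at once,
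by restricting to one elementary abelian subgroup.
\end{abstract}

\section{Introduction and result}

Vertices and sources, introduced by Green \cite{G}, tie an indecomposable
module for a finite group in characteristic $p$ to the $p$-subgroups of that
group. They tend to be hard to compute, even for simple modules that can be
written down explicitly. For the natural simple module of the symmetric group
$\Sym_n$ they were found by M\"uller and Zimmermann \cite{MuZ}, and for that
of the alternating group $\Alt_n$ by Danz and M\"uller \cite{DM}. The
difficult case in \cite{DM} is that of characteristic $2$ and even $n$. We
show that it comes down to a few lines of linear algebra.

\medskip
Throughout, $F$ is an algebraically closed field of characteristic $2$, and
modules are finite-dimensional right modules. Let $M$ be the permutation
$F\Sym_n$-module with basis $\gamma_1,\ldots,\gamma_n$, where $n\geq 3$.
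A \emph{natural simple $F\Alt_n$-module} is a non-trivial composition factor
of $\res^{\Sym_n}_{\Alt_n}(M)$. For $n\in\{3,4\}$ there are two of these, both
of dimension $1$. For $n\geq 5$ there is just one, described in Remark
\ref{rem:strategy}(b). The result to be proved is \cite[Thm.~1.1]{DM}:

\begin{thm}[Danz--M\"uller]\label{thm:main}
Let $n\geq 3$, and let $E$ be a natural simple $F\Alt_n$-module, with
vertex $Q$.
\begin{enumerate}
\item[(i)] For odd $n$, the group $Q$ is conjugate to a Sylow $2$-subgroup of
$\Alt_{n-3}$, and the source of $E$ is trivial.
\item[(ii)] For even $n\geq 8$, the group $Q$ is a Sylow $2$-subgroup of
$\Alt_n$, and $E$ has source $\res^{\Alt_n}_Q(E)$.
\item[(iii)] For $n=4$, the group $Q$ is the Sylow $2$-subgroup of $\Alt_4$,
and the source of $E$ is trivial. For $n=6$, the group $Q$ is conjugate to
$(\Sym_2\times\Sym_2\times\Sym_2)\cap\Alt_6$, and $E$ has a $2$-dimensional
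source.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:earlier}
(a) The only earlier proof known to us is the original one. For (ii) it works
out generators and Frattini subgroups of the Sylow $2$-subgroups, and then
treats five cases, according to the $2$-adic expansion of $n$. It also draws
on \cite{MuZ}, for odd $n$ and for the indecomposability of the source when
$n$ is a power of $2$. None of this is needed below, and no result of
\cite{DM} or \cite{MuZ} is used. We do keep two ideas from \cite{DM}. One is
to apply Green's Indecomposability Theorem to a maximal subgroup of a Sylow
subgroup \cite[Rem.~1.3]{DM}. The other is to split the module for $n=6$ by
means of a cube root of unity \cite[Rem.~8.2]{DM}.

\medskip
(b) Restricting to the group generated by $n/2$ disjoint transpositions is an
idea of Murphy and Peel \cite[Thm.~4.3, 4.5]{MP}. For even $n$ they show that
hook Specht modules stay indecomposable on this group, and go on to prove that
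these modules have Sylow vertices; see the account in \cite[Sec.~1]{GLW}. We
use the subgroup of its even elements, which also appears in
\cite[Sec.~3]{GLW}. The rank estimate in Lemma \ref{lemma:rank} is an
elementary relative of the known bounds on vertices coming from rank
varieties, for which see \cite[Sec.~3]{LW}.
\end{rem}

\begin{rem}\label{rem:strategy}
(a) The plan for even $n\geq 8$ is as follows. Let $N$ be the group of even
products of the transpositions $(1,2),(3,4),\ldots,(n-1,n)$, and let $P\geq N$
be a Sylow $2$-subgroup of $\Alt_n$. We check that $E$ is indecomposable
already as an $FN$-module. If $P$ were not a vertex, then $E$ would be the
direct sum of two subspaces permuted transitively by $P$. A double
transposition fixes too many vectors to interchange them. So $N$ would
preserve both, which is impossible.

\medskip
(b) Let $M'\leq M$ consist of the vectors with coordinate sum $0$, and let
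$M'':=\langle\gamma_1+\cdots+\gamma_n\rangle_F$. The natural simple
$F\Sym_n$-module is $D:=M'/(M'\cap M'')$, and $E=\res^{\Sym_n}_{\Alt_n}(D)$
for $n\geq 5$; see \cite[Ex.~5.1]{J} and \cite{B}. For odd $n$ we have
$M=M'\oplus M''\cong D\oplus F$. For even $n$ we have $D=M'/M''$, of
dimension $n-2$, and we write $\og_r:=\gamma_r+M''\in M/M''$.

\medskip
(c) Besides the Krull--Schmidt Theorem we use only the following textbook
facts; see \cite{G} or \cite[Ch.~4]{NT}. Here $G$ is a finite group, $V$ is an
indecomposable $FG$-module, and $X\mid Y$ means that $X$ is isomorphic to a
direct summand of $Y$.
\begin{enumerate}
\item[(V1)] The vertices of $V$, that is, the minimal subgroups $Q$ such that
$V\mid\ind_Q^G(S)$ for some indecomposable $FQ$-module $S$, form a conjugacy
class of $2$-subgroups. Such an $S$ is called a source of $V$. It has vertex
$Q$, and $S\mid\res^G_Q(V)$.
\item[(V2)] If $H\leq G$ and $W\mid\res^G_H(V)$ is indecomposable, then each
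vertex of $W$ lies in a vertex of $V$.
\item[(V3)] If $P$ is a Sylow $2$-subgroup of $G$, then
$V\mid\ind_P^G(\res^G_P(V))$.
\item[(V4)] (Green's Indecomposability Theorem.) If $P$ is a finite $2$-group,
$R\leq P$, and $W$ is an indecomposable $FR$-module, then $\ind_R^P(W)$ is
indecomposable.
\end{enumerate}
\end{rem}

Section \ref{sec:sylow} contains a general criterion for a Sylow subgroup to
be a vertex, which already covers $n\in\{3,4\}$. Sections \ref{sec:even},
\ref{sec:six} and \ref{sec:odd} deal with even $n\geq 8$, with $n=6$, and with
odd $n\geq 5$, respectively. In the appendix the same method is applied to
$\Sym_n$.

\section{Sylow subgroups as vertices}\label{sec:sylow}

\begin{lemma}\label{lemma:rank}
Let $G$ be a finite group, $V$ an $FG$-module, and $N\leq G$ a $2$-subgroup.
Suppose that $\res^G_N(V)$ is indecomposable, and that $N$ is generated by
elements $g$ satisfying
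\[\dim V(g-1)<\tfrac12\dim V.\]
Then each Sylow $2$-subgroup $P$ of $G$ is a vertex of $V$, with source
$\res^G_P(V)$.
\end{lemma}

\begin{proof}
Replacing $N$ by a conjugate, we may suppose that $N\leq P$. Then $V$ and
$\res^G_P(V)$ are indecomposable. By (V2) and (V3) it suffices to show that
$\res^G_P(V)$ has vertex $P$.

If not, then $\res^G_P(V)\mid\ind_R^P(W)$ for some subgroup $R<P$ of index $2$
and some indecomposable $FR$-module $W$, and (V4) gives
$\res^G_P(V)\cong\ind_R^P(W)$. Thus $V=W_1\oplus W_2$ with subspaces of
dimension $\frac12\dim V$ that are preserved by $R$ and interchanged by every
$g\in P\setminus R$. For such an element $g$ the map $g-1$ is injective on
$W_1$, so that $\dim V(g-1)\geq\frac12\dim V$. Hence the given generators of
$N$ lie in $R$. But then $V=W_1\oplus W_2$ is a decomposition of $FN$-modules,
contrary to the hypothesis.
\end{proof}

\begin{rem}\label{rem:small}
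Taking $N=1$, with the empty generating set, we recover the fact that a module
of dimension $1$ has the Sylow $2$-subgroups as vertices, and trivial source.
This proves Theorem \ref{thm:main} for $n=4$, and also for $n=3$, where the
Sylow $2$-subgroup is trivial.
\end{rem}

\section{The case of even $n\geq 8$}\label{sec:even}

We first record how double transpositions act on $E$. For later use we
include $n=6$.

\begin{rem}\label{rem:N}
Let $n=2k$ with $k\geq 3$. For $i=1,\ldots,k$ put
\[t_i:=(2i-1,2i)\quad\text{and}\quad u_i:=\og_{2i-1}+\og_{2i}\in E.\]
Let $N:=\langle t_it_j\mid i\neq j\rangle
=\langle t_1,\ldots,t_k\rangle\cap\Alt_n$, and let
$U:=\langle u_1,\ldots,u_k\rangle_F$. By the definition of $M''$, the only
linear relation between the $u_i$ is, up to scalars,
\begin{equation}\label{equ:rel}
u_1+\cdots+u_k=0.
\end{equation}
In particular, any $k-1$ of them are linearly independent.

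For $v=\sum_{r=1}^n a_r\og_r\in E$ put $b_i(v):=a_{2i-1}+a_{2i}$. Adding a
constant to all $a_r$ does not change this value. So $b_1,\ldots,b_k$ are
linear forms on $E$, and their common kernel is $U$. For $i\neq j$ we have
\begin{equation}\label{equ:act}
v(t_it_j-1)=b_i(v)u_i+b_j(v)u_j.
\end{equation}
As $u_i$ and $u_j$ are independent, $U$ is the space of $N$-fixed vectors in
$E$. Moreover, for $l\notin\{i,j\}$ the map $t_it_j-1$ sends
$\og_{2i}+\og_{2l}$ to $u_i$, and $\og_{2j}+\og_{2l}$ to $u_j$. Therefore
\begin{equation}\label{equ:im}
E(t_it_j-1)=\langle u_i,u_j\rangle_F.
\end{equation}
\end{rem}

\begin{lemma}\label{lemma:indec}
If $n\geq 8$ is even, then $\res^{\Alt_n}_N(E)$ is indecomposable.
\end{lemma}

\begin{proof}
Let $E=X\oplus Y$ as $FN$-modules, and let $\pi$ be the projection onto $X$
along $Y$. Since $\pi$ commutes with $N$, it preserves each of the planes
(\ref{equ:im}). As $k\geq 4$, any three of the $u_i$ are independent, so $\pi$
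also preserves each line
\[\langle u_i\rangle_F=\langle u_i,u_j\rangle_F\cap\langle u_i,u_l\rangle_F
\qquad(i,j,l\text{ distinct}).\]
Thus $u_i$ is an eigenvector of $\pi$, that is, $u_i\in X$ or $u_i\in Y$.

By (\ref{equ:rel}), the sum of those $u_i$ which lie in $X$ belongs to
$X\cap Y=0$. No proper non-empty subsum of (\ref{equ:rel}) vanishes, so all
$u_i$ lie in the same summand, say $U\leq X$. Then the $2$-group $N$ has no
non-zero fixed vector in $Y$, and this forces $Y=0$.
\end{proof}

\begin{prop}\label{prop:even}
If $n\geq 8$ is even, then each Sylow $2$-subgroup $P$ of $\Alt_n$ is a vertex
of $E$, with source $\res^{\Alt_n}_P(E)$.
\end{prop}

\begin{proof}
By (\ref{equ:im}) we have $\dim E(t_it_j-1)=2<\frac12(n-2)=\frac12\dim E$.
Together with Lemma \ref{lemma:indec}, this shows that Lemma \ref{lemma:rank}
applies.
\end{proof}

\section{The case $n=6$}\label{sec:six}

We keep the notation of Remark \ref{rem:N}. Now
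$N=\{1,t_1t_2,t_1t_3,t_2t_3\}=(\Sym_2\times\Sym_2\times\Sym_2)\cap\Alt_6$.
Since $u_3=u_1+u_2$, the three planes (\ref{equ:im}) coincide, which is why
this degree is exceptional.

\begin{prop}\label{prop:six}
If $n=6$, then $E$ has vertex $N$ and a source of dimension $2$.
\end{prop}

\begin{proof}
Choose $\omega\in F$ with $1+\omega+\omega^2=0$, and put
\[v:=\og_1+\omega\og_3+\omega^2\og_5\in E\setminus U
\quad\text{and}\quad z:=u_1+\omega u_2\in U\setminus\{0\}.\]
From (\ref{equ:act}) and $u_3=u_1+u_2$ we get
\[v(t_1t_2-1)=z,\qquad v(t_1t_3-1)=\omega z,\qquad v(t_2t_3-1)=\omega^2z.\]
So $S:=\langle v,z\rangle_F$ is a faithful $FN$-module of dimension $2$, and
hence is indecomposable. Its vertex is $N$. For otherwise, by (V4), it would
be induced from the trivial module of a subgroup of order $2$, and that
subgroup, being normal in $N$, would act trivially on $S$.

Conjugation by $g:=(1,3)(2,4)$ interchanges $t_1$ and $t_2$ and fixes $t_3$.
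Thus $P:=N\langle g\rangle$ is a group of order $8$, and so a Sylow
$2$-subgroup of $\Alt_6$. The map $(b_1,b_2)$ vanishes on $U$, and takes the
values $(1,\omega)$ and $(\omega,1)$ at $v$ and $vg$, respectively. As
$\omega^2\neq 1$, the vectors $v$ and $vg$ are independent modulo $U$. For the
same reason $z$ and $zg=\omega u_1+u_2$ form a basis of $U$. Hence
$E=S\oplus Sg$, that is, $\res^{\Alt_6}_P(E)\cong\ind_N^P(S)$.

Now (V3) gives $E\mid\ind_N^{\Alt_6}(S)$, so $N$ contains a vertex of $E$.
Since $S\mid\res^{\Alt_6}_N(E)$, it also lies in one, by (V2). Thus $N$ is a
vertex of $E$, with source $S$.
\end{proof}

\section{The case of odd $n\geq 5$}\label{sec:odd}

Here $E$ is a direct summand of a permutation module, and the usual count of
fixed points suffices.

\begin{prop}\label{prop:odd}
If $n\geq 5$ is odd, then the Sylow $2$-subgroups of $\Alt_{n-3}$ are vertices
of $E$, and the source of $E$ is trivial.
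\end{prop}

\begin{proof}
For each $2$-subgroup $R\leq\Alt_n$ we have
\begin{equation}\label{equ:orbits}
F\oplus\res^{\Alt_n}_R(E)\cong\res^{\Sym_n}_R(M)
\cong\bigoplus_x\ind_{R_x}^R(F),
\end{equation}
where $x$ runs through representatives of the $R$-orbits on $\{1,\ldots,n\}$,
and $R_x$ is the stabiliser of $x$. The summands on the right are
indecomposable, by (V4). Hence $F\mid\res^{\Alt_n}_R(E)$ if and only if $R$
fixes at least two points. As $n$ is odd, this holds if and only if $R$ fixes
at least three points.

Let $Q$ be a vertex of $E$, with source $S$. By (V1) and (\ref{equ:orbits}) we
have $S\cong\ind_{Q_x}^Q(F)$ for some $x$. Since $S$ has vertex $Q$, it follows
that $Q_x=Q$ and $S\cong F$. So $Q$ fixes three points, and after conjugation
in the $3$-transitive group $\Alt_n$ it lies in a Sylow $2$-subgroup $R$ of
$\Alt_{n-3}$. On the other hand, $R$ fixes three points, so
$F\mid\res^{\Alt_n}_R(E)$. By Remark \ref{rem:small} and (V2), the group $R$
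lies in a vertex of $E$. Hence $|R|\leq|Q|$, and $Q=R$.
\end{proof}

Remark \ref{rem:small} and Propositions \ref{prop:even}, \ref{prop:six} and
\ref{prop:odd} together prove Theorem \ref{thm:main}.

\section{Appendix}

The analogue of Theorem \ref{thm:main}(ii) for the symmetric group is
\cite[Thm.~1.4(a), 1.5(a)]{MuZ}; a gap in its proof was closed in
\cite[Thm.~9.1]{DM}. It follows from Lemma \ref{lemma:rank} as well.

\begin{thm}
If $n\geq 6$ is even, then each Sylow $2$-subgroup $P$ of $\Sym_n$ is a vertex
of $D$, with source $\res^{\Sym_n}_P(D)$.
\end{thm}

\begin{proof}
With the notation of Remark \ref{rem:N}, let
$T:=\langle t_1,\ldots,t_k\rangle\geq N$. For $v\in D$ we have
$v(t_i-1)=b_i(v)u_i$, so $D(t_i-1)=\langle u_i\rangle_F$ has dimension
$1<\frac12\dim D$. If $D=X\oplus Y$ as $FT$-modules, then the projection onto
$X$ preserves these lines, so each $u_i$ lies in $X$ or in $Y$. The second
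paragraph of the proof of Lemma \ref{lemma:indec}, which is valid for all
$k\geq 3$, now gives $X=0$ or $Y=0$. Thus Lemma \ref{lemma:rank} applies to
$T\leq\Sym_n$.
\end{proof}

\end{document}
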